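\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\esp{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\eps{\varepsilon}
\newcommand\MP{\mathrm{MP}}
\newcommand\Li{\mathrm{Li}}
\newcommand\HS{\mathrm{HS}}
\newcommand\mcal{\mathcal}
\newcommand\mrm{\mathrm}

\title{Flattenings of tensors of large order:\\ Page's law for identical particles and its optimality}
\author{Claude}
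\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginals of a random state of $n$ bosons or fermions in $N$ modes are Gram matrices of flattenings of a symmetric or antisymmetric Gaussian tensor. We find their limiting spectrum and their entropy when $n$ and $N$ grow at arbitrary relative speeds. For a balanced cut, the Marchenko--Pastur law holds for bosons exactly when $N\to\infty$, and for fermions exactly when $N-n\gg\sqrt n$. We identify the laws that replace it in the other regimes. For bosons we also compute the largest Schmidt coefficient, which leaves the bulk at $N\approx\log_2\log n$. Finally, for qudits and for identical particles at positive density, we prove that no state has a smaller mean purity than a random one, up to a factor $1-O(1/n)$. This determines asymptotically the minimum of the potential of multipartite entanglement.
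\end{abstract}

Primary 15B52, 46L54, 81P42; Keywords: Random Tensors, Free Probability, Page Curve, Identical Particles, Maximally Entangled States

\tableofcontents

\section{Introduction and presentation of the problem}

Let $N\geq2$ and $1\leq a\leq b$ be integers, and let $n=a+b$. A pure state of $j$ particles with $N$ available modes is a unit vector of
$$V_j=\mrm{Sym}^j(\CC^N)\ \text{(bosons)},\qquad V_j=\Lambda^j(\CC^N)\ \text{(fermions)},\qquad V_j=(\CC^N)^{\otimes j}\ \text{(qudits)}.$$
We write $D_j=\dim V_j$ and equip $V_j$ with its standard real orthonormal basis. In all three cases $V_n\subset V_a\otimes V_b$. For bosons we set $m=N-1$. For fermions, $c=N-n$ is the number of holes.

\begin{definition}
The \emph{flattening} $[h]$ of $h\in V_a\otimes V_b$ is the $D_a\times D_b$ matrix of its coordinates. The \emph{marginal} of a unit vector $\psi\in V_n$ is $\rho=[\psi][\psi]^*$. Its eigenvalues are the \emph{Schmidt coefficients}, $\Tr\rho^2$ is the \emph{purity}, and $S(\rho)=-\Tr\rho\log\rho$ is the \emph{entropy}.
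\end{definition}

Our random model is the following.

\begin{hypothesis}\label{Model}
The triple $(N,a,b)$ runs through a sequence, along which all limits are taken, and $\psi$ is uniformly distributed on the unit sphere of $V_n$. Either the particles are bosons and $a+m\to\infty$, or they are fermions, $c\geq1$ and $a+c\to\infty$.
\end{hypothesis}

\begin{example}\label{Ex}
\begin{enumerate}
\item The order $n$ is fixed and $N\to\infty$.
\item The number $N$ is fixed and the number of bosons diverges. For $N=2$, the flattening is the weighted Hankel matrix with entries $\psi_{i+j}\big(\binom ai\binom bj/\binom n{i+j}\big)^{1/2}$.
\item Both $n$ and $N$ diverge at fixed density $n/N$. This is the thermodynamic limit.
\end{enumerate}
\end{example}

For a uniform state of the whole space $V_a\otimes V_b$, the spectrum of $D_a\rho$ follows the Marchenko--Pastur law, and the entropy is close to $\log D_a-D_a/(2D_b)$ \cite{Page}. We refer to this as \emph{Page's law}. In this article we determine when it holds for identical particles, and what replaces it otherwise (Theorem \ref{ThBulk}). We then find the largest Schmidt coefficient of bosons in every regime (Theorem \ref{ThEdge}). Last, we show that in the thermodynamic limit the purity of a random state is asymptotically the smallest possible (Theorem \ref{ThOpt}).

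Our starting point is the work of Dartois, Male and Nechita \cite{DMN}. They prove that the flattenings of a tensor of fixed order $2k$ converge to an $\mathfrak S_k$-circular system, and deduce the Marchenko--Pastur law in the first regime of Example \ref{Ex} with $a=b=k$. They are motivated by typical states of bosons, and they obtain a lower bound on the largest Schmidt coefficient. See also \cite{SMG} on unfoldings of symmetric tensors and \cite{DM} on the geometric entanglement of bosons.

Many-body physics requires $n\to\infty$, where much less is known. For $N=2$, Seshadri, Madhok and Lakshminarayan \cite{SML} computed the mean purity. They observed numerically a limiting spectrum with an exponential tail, different from the Marchenko--Pastur law. Marginals of random fermionic states are compared numerically with Wishart matrices in \cite{GHGKV}. The general theory of Bandeira, Boedihardjo and van Handel \cite{BBvH} yields the Marchenko--Pastur law when $D_a\asymp D_b$ and $D_a\ll D_n$, and its edge when $D_a\log^3D_n\ll D_n$. We use it as a tool. These conditions stop short of the transitions found below: for fermions they force $c>a$, whereas the transition is at $c\asymp\sqrt a$. Two of our limiting laws are known in physics, from the lowest Landau level \cite{Weg} and from the supersymmetric SYK model \cite{FGMS,BBNR}; see Remark \ref{RkPhys}.

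The extremal question comes from quantum information. The mean purity of a state of $2k$ qudits over all balanced cuts was studied by Scott \cite{Sco}. Facchi, Florio, Parisi and Pascazio \cite{FFPP} call it the \emph{potential of multipartite entanglement} and ask for its minimum. This minimum is at least $N^{-k}$, with equality when all flattenings are multiples of unitary matrices, and random states show that it is at most $2N^{-k}$. Scott proved that equality is impossible for $k>N^2-1$. There are numerical values and linear programming bounds for small systems \cite{FFMPP,RAKSA}, but to our knowledge the asymptotic constant was not known.

Here is what our results give for balanced cuts.

\begin{corollary}\label{MainAppl}
Let $a=b=k$. In items 1 to 3, assume Hypothesis \ref{Model}.
\begin{enumerate}
\item For bosons, the empirical eigenvalue distribution of $D_k\rho$ converges to the Marchenko--Pastur law if and only if $N\to\infty$. For fixed $N$, it converges to a law with unbounded support and moments $1,\,2,\,5+3^{1-N},\dots$
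\item For fermions, it converges to the Marchenko--Pastur law if and only if $(N-2k)/\sqrt k\to\infty$.
\item For bosons, let $\vartheta=D_k\log D_k/D_{2k}$. Then, in probability,
$$D_k\|\rho\|=(1+o(1))\times\begin{cases}4&\text{if }\vartheta\leq1,\\ 2+\vartheta+\vartheta^{-1}&\text{if }\vartheta\geq1.\end{cases}$$
\item For fixed $N$, the minimum over all states of $2k$ qudits of the mean purity of the balanced cuts is $\big(2-O(1/k)\big)N^{-k}$.
\end{enumerate}
\end{corollary}

Unlike \cite{DMN}, we only treat Gaussian tensors. We do not study the largest Schmidt coefficient of fermions, and our optimality statement is about the purity, not the entropy.

\medskip
{\bf Organisation of the paper.} Section \ref{Sec:Results} defines the limiting laws, states the three theorems and derives the corollaries. Section \ref{Sec:Prelim} contains the preliminary lemmas. The theorems are proved in Sections \ref{Sec:Bulk}, \ref{Sec:Edge} and \ref{Sec:Opt}. The last of these can be read on its own.

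\section{The large order limit of flattenings}\label{Sec:Results}

\subsection{The Gaussian model and the limiting laws}\label{Sec:Laws}

We use throughout the parameters
$$\lambda=\frac{D_a}{D_b}\in(0,1],\qquad t=\frac an,\qquad v^2=\frac{D_a}{D_n}.$$
Let $g$ be a standard complex Gaussian vector of $V_n$, so that $\esp\,gg^*=I$, and take $\psi=g/\|g\|$. We set
$$M=v[g],\qquad W=MM^*,\qquad Z=(W-I)/\sqrt\lambda ,$$
and we write $\tr$ for the normalized trace. Schur's lemma gives $\esp MM^*=I$ and $\esp M^*M=\lambda I$. Wick's formula then gives $\esp\tr Z^2=1$. Moreover $W=\nu D_a\rho$, where $\nu=\|g\|^2/D_n$ is independent of $\rho$, with mean $1$ and variance $1/D_n$.

Convergence of empirical eigenvalue distributions always means weak convergence in probability.

\begin{lemma}\label{LemRed}
Under Hypothesis \ref{Model}, $\lambda D_n\to\infty$. If the mean moments of $W$ converge to those of a law determined by its moments, then the empirical eigenvalue distributions of $W$ and $D_a\rho$ converge to this law. The same holds for $Z$ and $(D_a\rho-I)/\sqrt\lambda$.
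\end{lemma}

In the rest of this subsection, $\lambda$, $t$ and $q$ are free parameters. Let $\MP_\lambda$ be the Marchenko--Pastur law of mean $1$ and variance $\lambda$, with $\MP_0=\delta_1$. A tilde denotes standardization to mean $0$ and variance $1$, and $\widetilde{\MP}_0$ is the semicircle law. The Jacobi matrix of $\widetilde\MP_\lambda$ has diagonal $(0,\sqrt\lambda,\sqrt\lambda,\dots)$ and off-diagonal entries $1$.

\begin{definition}\label{DefB}
Let $\gamma$ be the cycle $(1\,2\cdots p)$, and let $U_\sigma$ be the matrix of $\sigma\in\mathfrak S_p$.
\begin{enumerate}
\item For $0<t\leq1/2$, let $\Delta_\sigma(t)$ be the determinant of $I-(1-t)U_\sigma-tU_{\gamma\sigma}$ with the last row and column removed. The law $\mrm B_{N,t}$ has $p$-th moment
$$\sum_{\sigma\in\mathfrak S_p}\big(t^{p-1}/\Delta_\sigma(t)\big)^{N-1}.$$
\item For a pairing $\sigma$ of $\{1,\dots,p\}$, glue the vertices $i$ and $\sigma(i)$ of the directed cycle $\gamma$, for all $i$. Let $\tau(\sigma)$ be the number of spanning trees of the resulting graph directed towards a given vertex. The law $\widetilde{\mrm B}_{N,0}$ has $p$-th moment $\sum_\sigma\tau(\sigma)^{1-N}$.
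\end{enumerate}
\end{definition}

\begin{definition}\label{DefF}
A \emph{diagram} $\xi$ is a partition of $\{1,\dots,2p\}$ into \emph{chords}, each made of an odd and an even point. A chord is called odd or even according to the parity of its smaller point. Let $e(\xi)$ be the number of even chords, $\mrm{cr}(\xi)$ the number of crossing pairs of chords, and $\mrm{cr}'(\xi)$ the number of those pairs made of an odd and an even chord. For $\lambda,q\in[0,1]$, the law $\mrm F^\pm_{\lambda,q}$ has $p$-th moment
$$\sum_\xi(\pm1)^{\mrm{cr}(\xi)}\lambda^{e(\xi)}q^{\mrm{cr}'(\xi)/2}\qquad(0^0=1).$$
\end{definition}

These laws exist because their moments are obtained in Section \ref{Sec:Bulk} as limits of moments of matrices. Listing the six terms for $p=3$ gives
\begin{equation}\label{Third}
\int x^3d\mrm B_{N,1/2}=5+3^{1-N},\qquad\int x^3d\mrm F^\pm_{\lambda,q}=1+(3\pm q)\lambda+\lambda^2.
\end{equation}

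\begin{lemma}\label{LemLaws}
\begin{enumerate}
\item The above laws are determined by their moments. The $p$-th moment of $\mrm B_{N,t}$ lies between $p!\,t^{(N-1)(p-1)}$ and $p!$, so this law has unbounded support and an exponential moment.
\item We have $\mrm F^\pm_{\lambda,0}=\MP_\lambda$.
\item For $q<1$, the measure $x\,\mrm F^-_{\lambda,q}(dx)$ is the law of $1+\lambda+2\sqrt\lambda\cos\phi$, where $\phi\in[0,\pi]$ has density
$$\frac1{2\pi}\prod_{j\geq0}(1-q^{j+1})\,|1-q^je^{2i\phi}|^2.$$
The remaining mass of $\mrm F^-_{\lambda,q}$ is at $0$.
\end{enumerate}
\end{lemma}

Lemmas \ref{LemRed} and \ref{LemLaws} are proved in Section \ref{Sec:Prelim}.

\begin{remark}\label{RkPhys}
The number $\tau(\sigma)$ also counts Euler tours. Hence $\widetilde{\mrm B}_{2,0}$ is the density of states of the lowest Landau level in a white noise potential, whose moment series was summed by Wegner \cite{Weg}. Its distribution function is
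$$x\mapsto\frac12+\frac1\pi\arctan\Big(\frac2{\sqrt\pi}\int_0^xe^{y^2}dy\Big).$$
The fermionic flattening is a block of the supercharge of the $\mcal N=2$ SYK model \cite{FGMS}. A $q$-Hermite spectrum as in Lemma \ref{LemLaws} was found in the double scaling limit of that model in \cite{BBNR}. The square root scale goes back to \cite{ES}.
\end{remark}

\subsection{Main results and applications}

\subsubsection{Statements}

Every sequence satisfying Hypothesis \ref{Model} has a subsequence covered by one of the items of our first theorem.

\begin{theorem}\label{ThBulk}
Assume Hypothesis \ref{Model} and $\lambda\to\lambda_0\in[0,1]$.
\begin{enumerate}
\item For bosons with $N\to\infty$, the empirical eigenvalue distribution of $(D_a\rho-I)/\sqrt\lambda$ converges to $\widetilde\MP_{\lambda_0}$.
\item For bosons with $N$ fixed and $t\to t_0\in[0,1/2]$, it converges to $\widetilde{\mrm B}_{N,t_0}$.
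\item For fermions, assume that $(-1)^c=\pm1$ is constant and that $\exp(-c^2/a-c^2/b)\to q_0$. Then the empirical eigenvalue distribution of $D_a\rho$ converges to $\mrm F^\pm_{\lambda_0,q_0}$.
\end{enumerate}
The mean moments of $Z$ (items 1 and 2) or of $W$ (item 3) converge to those of the limit. In item 3 with $\lambda_0=0$, we have moreover
\begin{equation}\label{FermSmall}
\lambda^{-1}\esp\tr(W-I)^p\to(\pm1)^pq_0\qquad\text{for all }p\geq3.
\end{equation}
\end{theorem}

For the largest Schmidt coefficient we need the polylogarithm $\Li_N(s)=\sum_{l\geq1}s^l/l^N$ and the functions
$$\Lambda_\infty(\lambda,\vartheta)=\inf_{x>\vartheta}(1+x)\Big(1+\frac\lambda x\Big),\qquad\Lambda_N(\vartheta)=\inf_{0<s<1}\frac{\Li_N(s)+\vartheta}s.$$
The first one equals $(1+\sqrt\lambda)^2$ for $\vartheta\leq\sqrt\lambda$ and $(1+\vartheta)(1+\lambda/\vartheta)$ beyond. Both are continuous and are equivalent to $\vartheta$ at infinity, and $\Lambda_N(0)=1$.

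\begin{theorem}\label{ThEdge}
Consider bosons under Hypothesis \ref{Model}, and let $\vartheta=(D_a/D_n)\log D_a$. Then, in probability,
$$D_a\|\rho\|=(1+o(1))\times\begin{cases}\Lambda_\infty(\lambda,\vartheta)&\text{if }N\to\infty,\\ \Lambda_N(\vartheta)&\text{if $N$ is fixed.}\end{cases}$$
If $\vartheta\to\infty$, then moreover $\max_{\|z\|=1}|\langle z^{\otimes n},\psi\rangle|^2=(1+o(1))\|\rho\|$ in probability.
\end{theorem}

So when $\vartheta\to\infty$, one flattening already determines the geometric entanglement up to $o(1)$.

Our last theorem is deterministic. For a unit vector $\psi\in V_n$, let $\mcal P_\psi(l)$ be the average, over all sets of $l$ particles, of the purity of the corresponding marginal. For identical particles all these purities are equal. For a uniform $\psi$, the identity $\esp\tr W^2=1+\lambda$ gives Lubkin's formula \cite{Lub},
\begin{equation}\label{Lubkin}
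\esp\,\mcal P_\psi(a)=\frac{D_n}{D_n+1}\Big(\frac1{D_a}+\frac1{D_b}\Big).
\end{equation}

\begin{theorem}\label{ThOpt}
Let $K\geq2$. Consider qudits with $N\leq K$, or bosons with $n/K\leq m\leq Kn$, or fermions with $n/K\leq c\leq Kn$. There is a constant $C_K$ such that, for all $a+b=n$ and \emph{every} unit vector $\psi\in V_n$,
$$\mcal P_\psi(a)\geq\Big(1-\frac{C_K}n\Big)\Big(\frac1{D_a}+\frac1{D_b}\Big).$$
\end{theorem}

\subsubsection{The Page curve of identical particles}

\begin{corollary}\label{CorPage}
In each case of Theorem \ref{ThBulk},
$$\esp\,S(\rho)=\log D_a-\big(\kappa+o(1)\big)\frac{D_a}{D_b}.$$
Page's value $\kappa=1/2$ holds for bosons if $N\to\infty$ or $t\to0$, and for fermions if $c^2/a\to\infty$. In the other cases:
\begin{enumerate}
\item if $\lambda_0>0$, then $\kappa=\lambda_0^{-1}\int x\log x\,d\mu$, where $\mu$ is $\mrm B_{N,t_0}$ or $\mrm F^\pm_{\lambda_0,q_0}$;
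\item for fermions with $\lambda_0=0$, we have $\kappa=(1+q_0)/2$ if $c$ is odd, and $\kappa=(1-q_0)/2+(2\log2-1)q_0$ if $c$ is even.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\varphi(x)=x\log x-x+1$, so that $0\leq\varphi(x)\leq(x-1)^2$. From $W=\nu D_a\rho$ we get
$$\esp\tr\varphi(W)=\log D_a-\esp S(\rho)+\esp\varphi(\nu),$$
and $\esp\varphi(\nu)\leq1/D_n=o(\lambda)$. If $\lambda_0>0$, the result follows from the convergence of moments and from the classical identity $\int x\log x\,d\MP_\lambda=\lambda/2$.

Let $\lambda_0=0$, and let $\omega$ be the probability measure with density $(x-1)^2/\lambda$ with respect to the mean eigenvalue distribution of $W$. Then $\lambda^{-1}\esp\tr\varphi(W)$ is the integral against $\omega$ of $\varphi(x)/(x-1)^2$. This function is bounded and continuous, with values $1$, $1/2$ and $2\log2-1$ at $0$, $1$ and $2$. For bosons, $\int(x-1)^2d\omega=\lambda\,\esp\tr Z^4\to0$, so $\omega\to\delta_1$. For fermions, \eqref{FermSmall} gives $\omega\to(1-q_0)\delta_1+q_0\delta_{1\pm1}$.
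\end{proof}

\subsubsection{Balanced cuts: proof of Corollary \ref{MainAppl}}

Here $\lambda=1$ and $t=1/2$. Theorem \ref{ThBulk} lists all the subsequential limits. By \eqref{Third}, the laws $\mrm B_{N,1/2}$, and $\mrm F^\pm_{1,q}$ with $q>0$, differ from $\MP_1$, whose third moment is $5$. Together with Lemma \ref{LemLaws}, this proves items 1 and 2. Item 3 is Theorem \ref{ThEdge}, since $\vartheta\to\infty$ when $N$ is fixed. Item 4 follows from Theorem \ref{ThOpt} and \eqref{Lubkin}.\qed

\section{Proof of preliminary lemmas}\label{Sec:Prelim}

\begin{proof}[Proof of Lemma \ref{LemRed}]
For bosons, $\lambda D_n\geq D_a=\binom{a+m}m$. For fermions, $\lambda=\binom{a+c}c/\binom{b+c}c$ and $D_n=\binom Nc$, so $\lambda D_n\geq\binom{a+c}c$. In both cases $\lambda D_n\to\infty$.

Let $f$ be smooth with compact support. The functions $s\mapsto f(s^2)$ and $s\mapsto f((s^2-1)/\sqrt\lambda)$ are $O(\lambda^{-1/2})$-Lipschitz. By the Hoffman--Wielandt inequality for singular values, $\tr f(W)$ and $\tr f(Z)$ are Lipschitz in $g$, with constant $O(v/\sqrt{\lambda D_a})=O((\lambda D_n)^{-1/2})$. Their variances therefore vanish, and their means converge by the method of moments. Finally $(\nu-1)/\sqrt\lambda\to0$ in probability, so $W$ can be replaced by $W/\nu$.
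\end{proof}

\begin{proof}[Proof of Lemma \ref{LemLaws}]
1. Let $G_\sigma$ be the directed graph with edges $i\to\sigma(i)$ of weight $1-t$ and $i\to\gamma\sigma(i)$ of weight $t$. It is strongly connected, as $\sigma$ and $\gamma\sigma$ generate a transitive group. By the matrix-tree theorem, $\Delta_\sigma(t)$ is the total weight of its spanning trees directed towards $p$. Hence $t^{p-1}\leq\Delta_\sigma(t)\leq1$. All the moments in Definitions \ref{DefB} and \ref{DefF} are thus at most $p!$, which implies determinacy.

2. Take a diagram with a crossing, and delete repeatedly the chords joining consecutive points. In what remains, let $\{i<j\}$ be the chord with smallest $j$. Then $j\geq i+3$, and the chord starting at $i+1$ has the other parity and crosses it. So $\mrm{cr}'(\xi)=0$ only for non-crossing $\xi$. The sum of $\lambda^{e(\xi)}$ over these is the Narayana polynomial, that is, the $p$-th moment of $\MP_\lambda$.

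3. Consider the vector space spanned by words in the letters $1,2$. Let $\mathsf c_i$ add the letter $i$ on the left. Let $\mathsf d_i$ be the sum of all deletions of a letter $i$, with a factor $-1$ for each equal letter to its left and $-\sqrt q$ for each other letter to its left. Put $Q=\mathsf c_1+\sqrt\lambda\,\mathsf d_2$ and $Q'=\mathsf d_1+\sqrt\lambda\,\mathsf c_2$. Reading a word as the list of open chords, the $p$-th moment of $\mrm F^-_{\lambda,q}$ is the coefficient of the empty word $\emptyset$ in $(Q'Q)^p\emptyset$.

The words with two equal neighbouring letters span an invariant subspace, because the two corresponding deletions cancel. Modulo this subspace, the words $w_j=(12)^j1$ satisfy, for $j\geq1$,
$$Q'w_j=(21)^j+q^{j/2}(12)^j+\sqrt\lambda\,(21)^{j+1},$$
$$Q(21)^j=w_j+\sqrt\lambda\,w_{j-1},\qquad Q(12)^j=-\sqrt\lambda\,q^{j/2}w_{j-1}.$$
Also $Q\emptyset=w_0$ and $Q'w_0=\emptyset+\sqrt\lambda\,(21)$. Hence, for all $j\geq0$,
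$$QQ'w_j=(1+\lambda)w_j+\sqrt\lambda\,\big(w_{j+1}+(1-q^j)w_{j-1}\big).$$
The $(p+1)$-th moment is the coefficient of $w_0$ in $(QQ')^pw_0$. The bracket is the recurrence of the continuous $q$-Hermite polynomials in the variable $2\cos\phi$, whose orthogonality measure is the stated one \cite[\S14.26]{KLS}.
\end{proof}

We end with some facts on bosons. For a unit vector $z\in\CC^N$ we abbreviate $z^j=z^{\otimes j}$. Let $dz$ be the uniform probability on the projective space, where a ball of angular radius $\delta$ has measure $\sin^{2m}\delta$. The projection onto $V_j$ is $P_j=D_j\int z^j(z^j)^*dz$. Therefore
\begin{equation}\label{Cov}
\esp\,M\otimes\overline M=D_a\int[z^n]\otimes\overline{[z^n]}\,dz,\qquad[z^n]=z^a(z^b)^\top.
\end{equation}
We also have
\begin{equation}\label{Ratio}
\frac{D_{l+j}}{D_l}=\prod_{i=1}^j\Big(1+\frac m{l+i}\Big)\geq1+\frac{jm}{l+j}.
\end{equation}

The number of \emph{excitations} relative to $z$ is the number of particles in $z^\perp$. The vectors of $V_j$ with $r$ excitations form a copy of $\mrm{Sym}^r(z^\perp)$, of dimension $\binom{r+m-1}r$. In such a vector, the positions of the excitations form a uniform $r$-subset. For $u\in V_a$, let $T_u=P_n(uu^*\otimes I)P_n$. Then $T_{z^a}$ acts on $r$ excitations as the scalar $\binom br/\binom nr\leq(1-t)^r$.

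\begin{lemma}\label{LemLS}
For every unit vector $u\in V_a$ and every integer $l\geq1$,
$$\Tr T_u^l\leq\big(1-(1-t)^l\big)^{-m},\qquad\int|\langle z^a,u\rangle|^3dz\leq\prod_{i=1}^m\frac i{3a/2+i}.$$
\end{lemma}

\begin{proof}
Lieb and Solovej \cite[Theorems 2.1 and 4.2]{LS} prove that, for convex $f$, both $\Tr f(T_u)$ and $\int f(|\langle z^a,u\rangle|^2)dz$ are maximal when $u$ is a tensor power. In that case the first quantity is at most $\sum_r\binom{r+m-1}r(1-t)^{lr}$, and the second is a beta integral.
\end{proof}

\section{Proof of the convergence of the spectrum}\label{Sec:Bulk}

By Lemma \ref{LemRed}, Theorem \ref{ThBulk} reduces to its statements on mean moments. We may pass to subsequences freely.

\subsection{Bosons with many modes}

Assume $N\to\infty$. Then $v^2\leq D_a/D_{2a}\to0$ by \eqref{Ratio}, and $v^2=\lambda D_b/D_n\leq\lambda$. In particular $v^2=o(\sqrt\lambda)$.

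Write $M=\sum_ig_iA_i$ with $A_i=v[e_i]$, where $(e_i)$ is the basis of $V_n$. In the Fock representation of the Gaussian space, $g_i=\alpha_i+\beta_i^*$ for two commuting families of bosonic annihilation operators. Thus
$$M=L_1^*+L_2,\qquad L_1=\sum_iA_i^*\otimes\alpha_i^*,\qquad L_2=\sum_iA_i\otimes\beta_i^*.$$
We have $\esp Z^p=\iota^*Z^p\iota$, where $\iota$ tensors a vector of $V_a$ with the vacuum. Fix $p$. All norms below are taken on vectors with at most $2p$ quanta.

\begin{lemma}\label{LemFock}
We have $L_1^*L_1=I+O(v^2)$ and $L_2^*L_2=\lambda I+E$, where $\|E\|=O(v^2)$ and $\|EL_1\|=o(\lambda)$.
\end{lemma}

\begin{proof}
The commutation relations give $E=\sum_{i,j}A_i^*A_j\otimes\beta_j^*\beta_i$. This is the sum, over the $\beta$-quanta, of the operator
$$\sum_{i,j}A_i^*A_j\otimes e_je_i^*=v^2\,\Xi\qquad\text{on }V_b\otimes V_n.$$
Since $[e_i]^*[e_j]$ is a partial trace of $e_ie_j^*$, the operator $\Xi$ is the compression of the swap of $V_b$ with the last $b$ factors of $V_n$. So $\|\Xi\|\leq1$ and $\|E\|=O(v^2)$. The same argument applies to $L_1^*L_1-I$.

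This proves the lemma if $D_n/D_b\to\infty$. Assume now that $D_n/D_b$ is bounded, so that $t\to0$ by \eqref{Ratio}. Up to a bounded factor and a symmetrization of the $\alpha$-quanta, $L_1$ is the map $u\mapsto\sum_iA_i^*u\otimes e_i$. The symmetrization commutes with $E$. Hence $\|EL_1\|^2=O(v^4\|\Omega\|)$, where
$$\Omega=\sum_i(A_i\otimes I)\,\Xi^2(A_i^*\otimes I)\qquad\text{on }V_a\otimes V_n.$$
It remains to show that $\|\Omega\|\to0$.

For $\phi\in V_n$ we have $\|\Xi(z^b\otimes\phi)\|^2=\langle\phi,(Y_z\otimes I)\phi\rangle$, where $Y_z=(I\otimes z^b)^*P_n(I\otimes z^b)$ is an operator on $V_a$. It acts on $r$ excitations as $\binom ar/\binom nr\leq t^r$, so $Y_z\leq(tI+(1-t)zz^*)^{\otimes a}$. Expand this product and use \eqref{Cov}. With $J$ binomial of parameters $(a,1-t)$, we obtain as quadratic forms on $V_a\otimes V_n$
$$\Omega\leq\esp_J\,D_a\int\bar z^a(\bar z^a)^*\otimes z^J(z^J)^*\otimes I\,dz=\esp_J\,\frac{D_a}{D_{a+J}}\,P_{a+J}^{\Gamma}\otimes I,$$
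where $\Gamma$ is the transposition of the first $a$ factors.

On $V_a\otimes V_J$, the projection $P_{a+J}$ is a convex combination of compressed swaps of $l\leq J$ factors. The partial transpose of such a swap is $\omega_l\omega_l^*$, where $\omega_l$ is the sum of the tensor squares of the basis vectors of $(\CC^N)^{\otimes l}$. Its compression by $P_n$ has the norm of the partial trace of $P_n$ over $l$ factors, namely $D_n/D_{n-l}\leq D_n/D_b$. By Markov's inequality and \eqref{Ratio},
$$\|\Omega\|\leq\frac{D_n}{D_b}\,\esp_J\frac{D_a}{D_{a+J}}\leq\frac{D_n}{D_b}\Big(2t+\frac1{1+m/3}\Big)\to0.\qedhere$$
\end{proof}

Put $\Theta=\lambda^{-1/2}L_2L_1$. The lemma gives $\|L_2\|=O(\sqrt\lambda)$ and
$$Z=\Theta+\Theta^*+\lambda^{-1/2}L_2L_2^*+o(1),\qquad\Theta^*\Theta=I+o(1),\qquad\lambda^{-1/2}L_2L_2^*\Theta=\sqrt\lambda\,\Theta+o(1).$$
Since $L_2^*\iota=0$, we get $Z\iota=\Theta\iota+o(1)$ and
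$$Z\Theta^j\iota=\Theta^{j+1}\iota+\sqrt\lambda\,\Theta^j\iota+\Theta^{j-1}\iota+o(1)\qquad(1\leq j<p).$$
Moreover $\iota^*\Theta^j\iota=0$ for $j\geq1$. We recognize the Jacobi matrix of $\widetilde\MP_\lambda$, and item 1 follows.

\subsection{Bosons with finitely many modes}

Let $N$ be fixed. Then $a\to\infty$, $D_j\sim j^m/m!$ for $j\geq a$, and $\lambda\sim(a/b)^m$. Wick's formula and \eqref{Cov} give $\esp\tr W^p=\sum_{\sigma\in\mathfrak S_p}w(\sigma)$, where
$$w(\sigma)=D_a^{p-1}\int\Phi\,dz_1\cdots dz_p,\qquad\Phi=\prod_{i=1}^p\langle z_i,z_{\sigma(i)}\rangle^b\langle z_i,z_{\gamma\sigma(i)}\rangle^a.$$
A fixed point of $\sigma$ pairs the two halves of one factor $W$. So $\esp\tr(W-I)^p$ is the same sum restricted to permutations without fixed points.

If $\sigma$ has $\#\sigma$ cycles, the graph $G_\sigma$ has a spanning tree with $p-\#\sigma$ edges of exponent $b$ and $\#\sigma-1$ edges of exponent $a$. Keep only these factors, and use $\int|\langle z,z'\rangle|^{j/2}dz'=O(j^{-m})$. This gives
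\begin{equation}\label{TreeBound}
|w(\sigma)|\leq D_a^{p-1}\int|\Phi|^{1/2}dz_1\cdots dz_p=O(\lambda^{p-\#\sigma}).
\end{equation}

By invariance we fix $z_p$. We write $z_i=(1,x_i)/\sqrt{1+|x_i|^2}$ with $x_i\in\CC^m$ and $x_p=0$. In this chart $dz=m!\,\pi^{-m}(1+|x|^2)^{-m-1}dx$, and near the origin
$$\log\langle z,z'\rangle=\langle x,x'\rangle-\tfrac12|x|^2-\tfrac12|x'|^2+O(|x|^4+|x'|^4).$$
Since $G_\sigma$ is connected, $|\Phi|^{1/2}\leq\exp\big(-\delta a\min(1,\max_i|x_i|^2)\big)$ for some $\delta=\delta(p)>0$. By \eqref{TreeBound}, the region $\max_i|x_i|>1$ contributes $O(e^{-\delta a}\lambda^{p-\#\sigma})$, and we discard it.

{\bf Case $t_0>0$.} Put $x_i=y_i/\sqrt n$. By dominated convergence,
$$w(\sigma)\to\Big(\frac{t_0}\pi\Big)^{m(p-1)}\int\exp\Big(-\sum_i\big\langle y_i,\,y_i-(1-t_0)y_{\sigma(i)}-t_0y_{\gamma\sigma(i)}\big\rangle\Big)dy=\Big(\frac{t_0^{p-1}}{\Delta_\sigma(t_0)}\Big)^m.$$
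So the mean moments of $W$ converge to those of $\mrm B_{N,t_0}$. Since $\lambda_0>0$, the statement for $Z$ follows.

{\bf Case $t_0=0$.} By \eqref{TreeBound}, only pairings contribute to the limit of $\esp\tr Z^p$. For each pair $e=\{i>\sigma(i)\}$, put $x_i=y_e/\sqrt a$ and $x_{\sigma(i)}=x_i+y'_e/\sqrt b$. The factors of exponent $b$ combine into $\prod_e|\langle z_i,z_{\sigma(i)}\rangle|^{2b}$. This product tends to $\exp(-\sum|y_e'|^2)$ and is at most $\exp(-\sum|y'_e|^2/4)$. The factors of exponent $a$ tend to $\exp(-\langle y,\mcal Ly\rangle)$, where $\mcal L$ is the Laplacian of the glued graph of Definition \ref{DefB}, with one row and column removed. By dominated convergence and the matrix-tree theorem,
$$\lambda^{-p/2}w(\sigma)\to(\det\mcal L)^{-m}=\tau(\sigma)^{-m}.$$
This proves item 2.

\subsection{Fermions}

The entries of $[g]$ are $\pm\binom na^{-1/2}g_{A\cup B}$, for disjoint sets $A,B$ of sizes $a,b$. Index the columns and the Gaussian variables by complementary sets. Up to signs of the columns and of the variables, $\binom na^{1/2}[g]$ then becomes the transpose of
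$$Q=\sum_{|H|=c}g_Hf_H^*:\Lambda^a(\CC^N)\to\Lambda^{a+c}(\CC^N).$$
Here $f_H^*$ is the ordered product of the creation operators $f_i^*$, $i\in H$. Since $v^2=\binom na/\binom{b+c}c$, we may take $W=Q^*Q/\binom{b+c}c$.

Wick's formula gives $\esp\tr W^p=\sum_\xi\lambda^{e(\xi)}\mu(\xi)$, where $\mu(\xi)$ is defined by the following experiment. Start with $a$ occupied modes and perform the steps $1,\dots,2p$. When an odd chord opens, fill a uniform set of $c$ empty modes. When an even chord opens, empty a uniform set of $c$ occupied modes. Call this set the \emph{packet} of the chord. When a chord closes, perform the reverse operation on its packet; if this is impossible, the experiment fails. Then
$$\mu(\xi)=\esp\Big[\mathbf 1_{\text{success}}\prod(-1)^{c+|H\cap H'|}\Big],$$
where the product is over the packets $H,H'$ of crossing pairs of chords. To get the sign, note that on a successful run both $f_i$ and $f_i^*$ can be replaced by the anticommuting involutions $f_i+f_i^*$.

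Deleting a chord that joins consecutive points does not change the probability of success. In particular $\mu(\xi)=1$ if $\xi$ is non-crossing.

\begin{lemma}\label{LemFerm}
\begin{enumerate}
\item Assume $c^2/a\to\alpha<\infty$ and $c^2/b\to\beta$. Then $\mu(\xi)\to(\pm1)^{\mrm{cr}(\xi)}e^{-\alpha h-\beta h'}$. Here $h$ and $h'$ count the crossings of an odd and an even chord in which the odd chord, respectively the even chord, opens first.
\item Assume $c^2/a\to\infty$. Let $\xi$ have no chord joining consecutive points. Then $\mu(\xi)\to0$ if the first chord to close is odd, or if $\lambda_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Here $c=o(a)$. Given the past, a mode belongs to a new packet with probability at most $c/a$. So the expected number of modes lying in two packets is $O(1)$, and with probability $1-o(1)$ no mode lies in three.

Assume that this last event holds. A mode in a single packet causes no failure. Neither does a mode shared by two chords that do not cross. A mode shared by two crossing chords is back in its initial state when the first of them closes, and causes a failure. So success means that crossing chords have disjoint packets, and the sign is then $(-1)^{c\cdot\mrm{cr}(\xi)}$.

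Consider the opening of an even chord, crossed by $j$ odd chords opened earlier. Apart from the modes lying in two packets, open odd packets are occupied and open even packets are empty. So the new packet has to avoid $jc+O_{\pr}(1)$ of the $a+c$ occupied modes. The conditional probability of this tends to $e^{-j\alpha}$. Likewise, an odd chord crossed by $j$ earlier even chords gives $e^{-j\beta}$. We conclude by multiplying over the successive openings.

2. Here $c\to\infty$ and $c^2/(a+c)\to\infty$. Let $j$ be the first closing step and $H$ its packet. The steps $j-2$ and $j-1$ are openings, and they come after the choice of $H$.

Suppose that the chord is odd, and let $k$ be the number of empty modes of $H$ after step $j-2$. Then $k\geq c-a$. Moreover $k$ dominates stochastically a hypergeometric variable of mean $c^2/(a+c)$, so $k\to\infty$ in probability. Step $j-1$ leaves empty a uniform $b$-subset of the $b+c$ empty modes, and success requires that it avoid these $k$ modes. This has probability at most $(1-k/(b+c))^b$. If $c=O(b)$, the bound vanishes because $k\to\infty$. If $b=o(c)$, it is at most $(a+b)/(b+c)\to0$.

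If $\lambda_0>0$, the inequality
\begin{equation}\label{LamF}
\lambda=\prod_{i=1}^c\frac{a+i}{b+i}\leq\Big(\frac{a+c}{b+c}\Big)^c
\end{equation}
shows that $a+c\sim b+c$. The same argument then applies to an even chord, with $a$ and $b$ exchanged.
\end{proof}

Assume first $\lambda_0>0$. If $q_0=0$, then $c^2/a\to\infty$ and only non-crossing diagrams survive. If $q_0>0$, we use the first part of the lemma. There $\alpha=\beta$: this is clear if $\alpha=0$, and otherwise $c\to\infty$ and \eqref{LamF} gives $a\sim b$. Thus $e^{-\alpha h-\beta h'}=q_0^{\mrm{cr}'(\xi)/2}$, as required.

Assume now $\lambda_0=0$. Then all the mean moments of $W$ tend to $1$, and $\mrm F^\pm_{0,q_0}=\delta_1$. The quantity $\esp\tr(W-I)^p$ is the sum over diagrams with no chord $\{2i-1,2i\}$. None of them has $e(\xi)=0$. Exactly one has $e(\xi)=1$, with chords $\{2,2p-1\}$ and $\{2i-1,2i+2\}$ for $i<p$. For $p\geq3$ it has $p$ crossings, $h=h'=1$, and its first chord to close is odd. Lemma \ref{LemFerm} gives \eqref{FermSmall}, and Theorem \ref{ThBulk} is proved.\qed

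\section{Proof of the asymptotics of the largest Schmidt coefficient}\label{Sec:Edge}

In this section the particles are bosons. Since $\nu\to1$, it suffices to study $\|M\|^2$. We set $\ell=\log D_a\to\infty$, so that $\vartheta=v^2\ell$. Passing to a subsequence, we assume $\lambda\to\lambda_0$ and $\vartheta\to\vartheta_0\in[0,\infty]$. If $\vartheta_0<\infty$ then $v\to0$; if in addition $N$ is fixed, then $t\to0$ and $\lambda_0=0$. We use Gaussian concentration in the form
\begin{equation}\label{Conc}
\pr\big(F(g)>\esp F(g)+Ls\big)\leq e^{-s^2}\qquad\text{for $L$-Lipschitz }F.
\end{equation}

The plan is to show that $\|M\|$ is a maximum of about $e^\ell$ local norms, and to compute the large deviations of one of them.

\subsection{Deformations of the flattening}

The next two lemmas adapt the spiked matrix transition \cite{BBP,BGN} to our model. For general Gaussian matrices, this transition is studied in \cite{BCSvH}.

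We use the following result of \cite[Corollary 2.2 and Lemma 2.4]{BBvH}, which includes Lehner's formula \cite{Leh}. Let $A$ be a deterministic self-adjoint $d\times d$ matrix and $X$ a centered self-adjoint Gaussian matrix. Assume that $\|\esp X^2\|\leq1$ and that $\esp|\Tr XY|^2\leq v^2\|Y\|_\HS^2$ for all $Y$. Then
\begin{equation}\label{BBvH}
\esp\|A+X\|\leq\max_\pm\inf_{Y>0}\max\mrm{spec}\big(Y^{-1}\pm A+\esp XYX\big)+Cv^{1/2}(\log d)^{3/4}.
\end{equation}
The \emph{dilation} of a matrix $B$ is $\big(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\big)$.

\begin{lemma}\label{LemUp}
Let $\Pi,\Pi'$ be orthogonal projections whose ranks add up to $d\geq2$. Let $H$ be a deterministic matrix with $\|H\|_\HS\leq\theta$, and let $x>\theta^2$. Then
$$\esp\|\Pi(M+H)\Pi'\|\leq\sqrt{(1+x)(1+\lambda/x)}+C_{x,\theta}\,v^{1/2}(\log d)^{3/4}.$$
\end{lemma}

\begin{proof}
Apply \eqref{BBvH} to the dilations $A$ of $\Pi H\Pi'$ and $X$ of $\Pi M\Pi'$. Let $\zeta$ be the square root in the statement, and set
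$$G_1=\frac{1+1/x}\zeta,\qquad G_2=\frac{1+\lambda/x}\zeta,\qquad Y_0=\mrm{diag}(G_1I,G_2I).$$
Then $G_1G_2=1/x$ and $\esp XY_0X\leq\mrm{diag}(G_2I,\lambda G_1I)$. Hence $Y_0^{-1}+\esp XY_0X\leq\zeta I$.

Since $\|Y_0^{1/2}AY_0^{1/2}\|\leq\theta/\sqrt x<1$, the matrix $Y=(Y_0^{-1}\mp A)^{-1}$ is positive, and $\|Y-Y_0\|_\HS\leq C_{x,\theta}$. For a unit vector $u$, the positive matrix $\esp Xuu^*X$ has trace at most $1$ and norm at most $v^2$, so its Hilbert--Schmidt norm is at most $v$. Therefore $\|\esp X(Y-Y_0)X\|\leq C_{x,\theta}v$, and this $Y$ gives the claim.
\end{proof}

\begin{lemma}\label{LemLow}
Assume $N\to\infty$. Let $u,w$ be deterministic unit vectors and let $\theta\geq0$ be fixed. Then $\|M+\theta uw^*\|^2\geq\Lambda_\infty(\lambda_0,\theta^2)-o(1)$ in probability.
\end{lemma}

\begin{proof}
For $\theta^2\leq\sqrt{\lambda_0}$ this follows from Theorem \ref{ThBulk} and interlacing. Assume $\theta^2>\sqrt{\lambda_0}$, and consider the resolvent $(\zeta-X)^{-1}$ of the dilation $X$ of $M$, for $\Im\zeta>0$. Its entries are $O(v)$-Lipschitz in $g$, so they concentrate. By Schur's lemma and the symmetry $g\mapsto-g$, its mean is block diagonal with scalar blocks. By Theorem \ref{ThBulk}, these scalars converge to
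$$G_1=\frac{1+y}\zeta,\qquad G_2=\frac{1+\lambda_0y}\zeta,\qquad\text{where }y=\int\frac x{\zeta^2-x}\,d\MP_{\lambda_0}(x).$$
The Marchenko--Pastur equation reads $\zeta^2y=(1+y)(1+\lambda_0y)$, that is, $G_1G_2=y$.

By the resolvent identity, the spectral measure at $(u,0)$ of the dilation of $M+\theta uw^*$ converges to the measure with Stieltjes transform $G_1/(1-\theta^2y)$. On $(1+\sqrt{\lambda_0},\infty)$, the function $y$ decreases from $\lambda_0^{-1/2}$ to $0$. So the limit has an atom where $y=\theta^{-2}$, that is, where $\zeta^2=\Lambda_\infty(\lambda_0,\theta^2)$.
\end{proof}

When $\vartheta_0=0$, the lower bound in Theorem \ref{ThEdge} follows from Lemma \ref{LemLow} if $N\to\infty$, and from $D_a\|\rho\|\geq1$ if $N$ is fixed. If $v^2\log^3D_n\to0$, then $\vartheta_0=0$, and the upper bound follows from \eqref{Conc} and Lemma \ref{LemUp} with $H=0$ and full projections.

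We may therefore assume $v^{-2}=O(\log^3D_n)$. As $\log D_n=\ell+\log v^{-2}$, this gives $D_{2a}/D_a\leq v^{-2}=O(\ell^3)$. If we had $m\geq a$, then
$$D_{2a}/D_a\geq\Big(1+\frac m{2a}\Big)^a\geq\Big(e+\frac{em}a\Big)^{a/5}\geq e^{\ell/5},$$
which is impossible. So $m<a$ and $(3/2)^m\leq D_{2a}/D_a=O((m\log a)^3)$. It follows that
\begin{equation}\label{Regime}
m=O(\log\log a),\quad D_j\sim\frac{j^m}{m!}\ \ (j\geq a),\quad v^{-2}\sim t^{-m}\leq\log^4n,\quad\ell\sim m\log n.
\end{equation}
We assume \eqref{Regime} from now on, and we fix a small $\eps>0$, which is sent to $0$ at the end.

\subsection{Localization}

Let
$$R=\Big\lceil\frac{m^2}{\eps^3t}\Big\rceil,\qquad R_a=\Big(1+\frac\eps m\Big)tR,\qquad R_b=\Big(1+\frac\eps m\Big)(1-t)R.$$
Let $\Pi_z$ project $V_a$ onto the vectors with at most $R_a$ excitations relative to $z$. Define $\Pi'_z$ on $V_b$ in the same way with $R_b$. We set $M_z=v[(\Pi_z\otimes\Pi'_z)g]$.

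\begin{lemma}\label{LemLoc}
There is a deterministic set $\mcal Z$ of at most $e^{(1+o(1))\ell}$ points such that eventually $\|M\|\leq(1+C\eps)\max_{z\in\mcal Z}\|M_z\|$, where $C$ is absolute.
\end{lemma}

\begin{proof}
By Schur's lemma, $\int\Pi_zdz=\kappa_aI$ and $\int\Pi'_zdz=\kappa_bI$. The rank of $\Pi_z$ is at most $(R_a+m)^m/m!\leq e^{2\eps}(tR)^m/m!$, and there is a similar bound for $\Pi'_z$. Hence $\kappa_a,\kappa_b\leq e^{2\eps}(R/n)^m$.

The representation $V_n$ occurs only once in $V_a\otimes V_b$. So $\int\Pi_z\otimes\Pi'_z\,dz$ acts on it as the scalar $\kappa_n=\Tr P_n(\Pi_z\otimes\Pi'_z)/D_n$. In a vector of $V_n$ with $r\leq R$ excitations, the number carried by the first $a$ particles is hypergeometric, with mean $tr$ and variance at most $tR$. By Chebyshev's inequality, each of the two cut-offs is exceeded with probability at most $m^2/(\eps^2tR)\leq\eps$. Therefore
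$$\kappa_n\geq(1-2\eps)\binom{R+m}m\Big/D_n\geq(1-3\eps)(R/n)^m.$$
For unit vectors $u,w$, the Cauchy--Schwarz inequality gives
$$\kappa_nv|\langle u\otimes w,g\rangle|\leq\sup_z\|M_z\|\int\|\Pi_zu\|\,\|\Pi'_zw\|\,dz\leq\sqrt{\kappa_a\kappa_b}\,\sup_z\|M_z\|.$$
So $\|M\|\leq(1+C\eps)\sup_z\|M_z\|$.

It remains to discretize. A rotation of $z$ towards an orthogonal vector $z'$ is generated by $f_{z'}^*f_z-f_z^*f_{z'}$, where $f_z$ annihilates a particle in the mode $z$. Its commutators with $\Pi_z$ and $\Pi_z'$ have norm at most $\sqrt{n(2R+1)}$. So moving $z$ by an angle at most $\delta=\eps/\sqrt{n(2R+1)}$ changes $M_z$ by at most $2\eps\|M\|$. Take for $\mcal Z$ a maximal $\delta$-separated set. By \eqref{Regime}, it has at most $\sin^{-2m}(\delta/2)=e^{(1+o(1))\ell}$ points.
\end{proof}

\subsection{Upper bounds}

We fix $z$ and bound $\|M_z\|$ outside an event of probability $e^{-(1+\delta)\ell}$, for some $\delta>0$. Lemma \ref{LemLoc} and a union bound then give the upper bounds of Theorem \ref{ThEdge}.

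The ranks of $\Pi_z$ and $\Pi_z'$ have logarithm at most $m\log(2R+1)=O_\eps(\log^2t^{-m})$. So, for $M_z$, the error term of Lemma \ref{LemUp} is bounded, and it vanishes if $v\to0$.

{\bf Cases $\vartheta_0=0$ and $\vartheta_0=\infty$.} By \eqref{Conc}, $\|M_z\|\leq\esp\|M_z\|+(1+\eps)\sqrt\vartheta$ outside an event of probability $e^{-(1+\eps)^2\ell}$. By Lemma \ref{LemUp}, the mean is bounded, and it is at most $1+\sqrt{\lambda_0}+o(1)$ if $\vartheta_0=0$. This is enough in both cases.

{\bf Case $0<\vartheta_0<\infty$, $N$ fixed.} The rank of $\Pi_z$ is bounded. So $\|M_z\|\leq(1-\eps)^{-1}\max_u\|M^*u\|$, where $u$ ranges over a bounded number of unit vectors. We have $\|M^*u\|^2=v^2\langle g,T_ug\rangle$. For $0<s<1$, Lemma \ref{LemLS} and dominated convergence give
$$v^2\log\esp\,e^{s\langle g,T_ug\rangle}=\sum_{l\geq1}\frac{s^l}l\,v^2\Tr T_u^l\leq(1+o(1))\sum_{l\geq1}\frac{s^l}l\Big(\frac t{1-(1-t)^l}\Big)^m\to\Li_N(s).$$
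If $x>\Lambda_N(\vartheta_0)$, choose $s$ with $sx-\Li_N(s)>\vartheta_0$. Markov's inequality then gives $\pr(\|M^*u\|^2>x)\leq e^{-(1+\delta)\ell}$.

{\bf Case $0<\vartheta_0<\infty$, $N\to\infty$.} Now $\ell\asymp t^{-m}\geq2^m$, and a net of the range of $\Pi_z$ can be too large. We write instead
$$\|M_z\|=v\sup_{h\in\mcal K}\Re\langle h,g\rangle,\qquad\mcal K=\big\{P_n(\Pi_zu\otimes\Pi'_zw):\|u\|,\|w\|\leq1\big\}.$$
As in the theory of nonlinear large deviations \cite{CD}, the point is that this set of gradients has small entropy.

\begin{lemma}\label{LemCover}
The set $\mcal K$ can be covered by $e^{o(\ell)}$ Euclidean balls of radius $3\eps$.
\end{lemma}

\begin{proof}
For $u\in V_a$, let $\|u\|_\infty=\sup_{\|y\|=1}|\langle y^a,u\rangle|$ and $\|u\|_*=\sup_{\|w\|\leq1}\|P_n(u\otimes w)\|$. We claim that
\begin{equation}\label{Interp}
\|u\|_*^4\leq(4/3)^m\|u\|_\infty\|u\|^3.
\end{equation}
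Indeed, $\|u\|_*^2$ is the maximum of $\langle u,\rho u\rangle$ over the $a$-particle marginals $\rho$ of states on $V_n$. Each of these is also a marginal of a mixed state on $V_{2a}$, so it suffices to treat $b=a$. In that case, for a unit vector $w$,
$$\|P_{2a}(u\otimes w)\|^2=D_{2a}\int|\langle y^a,u\rangle|^2|\langle y^a,w\rangle|^2dy\leq\Big(D_{2a}\int|\langle y^a,u\rangle|^4dy\Big)^{1/2}.$$
Here we used $D_{2a}\int|\langle y^a,w\rangle|^4dy=\|P_{2a}(w\otimes w)\|^2\leq1$. Now \eqref{Interp} follows from Lemma \ref{LemLS}, because $\prod_{i\leq m}\frac{2a+i}{3a/2+i}\leq(4/3)^m$.

Let $G$ be a standard Gaussian vector in the range of $\Pi_z$. The component of $y^a$ with $r\geq1$ excitations has the form $\zeta^{\otimes r}$, with $\zeta$ in the unit ball of $z^\perp$. The map $\zeta\mapsto\zeta^{\otimes r}$ is $r$-Lipschitz on this ball. By the Sudakov--Fernique inequality, $\esp\|G\|_\infty\leq1+\sum_{r\leq R_a}r\sqrt m=O_\eps(m^5)$.

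The dual Sudakov inequality \cite[\S3.3]{LT} says that the Euclidean unit ball is covered by $\exp\big(C\eta^{-2}(\esp\|G\|_\infty)^2\big)$ sets of diameter $\eta$ for $\|\cdot\|_\infty$. Take $\eta=\eps^4(3/4)^m/8$. By \eqref{Interp}, the unit ball of the range of $\Pi_z$ has an $\eps$-net for $\|\cdot\|_*$ whose cardinality has logarithm
$$O_\eps\big(m^{10}(16/9)^m\big)=o(2^m)=o(\ell).$$

For $u$ in this net, $\{P_n(u\otimes w):\|w\|\leq1\}$ is an ellipsoid whose squared semi-axes are the eigenvalues of $T_u\leq I$. By Lemma \ref{LemLS}, the number of semi-axes larger than $\eps$ is at most $\eps^{-4}\Tr T_u^2\leq\eps^{-4}(2/3)^mt^{-m}=o(\ell)$. So this ellipsoid is covered by $e^{o(\ell)}$ balls of radius $2\eps$. Every point of $\mcal K$ is within $\eps$ of one of these ellipsoids.
\end{proof}

Fix $\vartheta_0<\theta^2<x$. Let $\mcal K'\neq\emptyset$ be the part of $\mcal K$ in one of the balls. Write the center of this ball as $rh_0$, with $r\geq0$ and $\|h_0\|=1$. The function $F(g)=v\sup_{h\in\mcal K'}\Re\langle h,g\rangle$ is $v(r+3\eps)$-Lipschitz, and $\Re\langle h,h_0\rangle\geq r-3\eps$ on $\mcal K'$. So, outside an event of probability $e^{-\theta^2/v^2}$,
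\begin{align*}
F(g)\leq\esp F(g)+\theta(r+3\eps)&\leq\esp\sup_{h\in\mcal K}\Re\langle h,vg+\theta h_0\rangle+6\eps\theta\\
&\leq\sqrt{(1+x)(1+\lambda_0/x)}+6\eps\theta+o(1).
\end{align*}
The last step is Lemma \ref{LemUp} with $H=\theta[h_0]$, and it is uniform in $h_0$. Since $\theta^2/v^2=(\theta^2/\vartheta)\ell$, we can take a union bound over the $e^{o(\ell)}$ balls. Optimizing over $x$ and $\theta$ gives the upper bound $\Lambda_\infty(\lambda_0,\vartheta_0)$.

\subsection{End of the proof}

It remains to prove the lower bounds when $\vartheta_0>0$. Let $\mcal Z'$ be a maximal $\delta$-separated set, with $\delta=n^{\eps-1/2}$. It has $e^{(1-2\eps+o(1))\ell}$ points. Let $E_z\subset V_n$ be the space with at most $R'=\lceil t^{-2}\rceil$ excitations relative to $z$.

The space $E_z$ lies in the span of at most $(nN)^{R'}$ orthonormal product vectors, each with at least $n-R'$ factors equal to $z$. So, for distinct $z,z'\in\mcal Z'$, unit vectors of $E_z$ and $E_{z'}$ have scalar product at most
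$$(nN)^{R'}(\cos\delta)^{n-2R'}\leq e^{-n^\eps}.$$
Let $\mcal J:\bigoplus_zE_z\to V_n$ be the sum map. By \eqref{Regime}, its domain has dimension $\exp(\log^{O(1)}n)$. We have $\|\mcal J^*\mcal J-I\|\leq|\mcal Z'|e^{-n^\eps}$, and $\mcal J^*g=(\mcal J^*\mcal J)^{1/2}\tilde g$ for a standard Gaussian vector $\tilde g$. Thus, with probability tending to $1$, the projections of $g$ on the spaces $E_z$ are all within $1/n$ of \emph{independent} standard Gaussian vectors $\tilde g_z\in E_z$.

Let $\mcal A_z$ be the event $|\langle z^n,g\rangle|^2>(1-3\eps)\ell$, and let $\Sigma=\sum_{z\in\mcal Z'}\mathbf 1_{\mcal A_z}$. Then $\esp\Sigma\to\infty$. By the coupling, $\Sigma$ exceeds with high probability a binomial variable of mean $(1-o(1))\esp\Sigma$. Hence
\begin{equation}\label{Many}
\pr(\Sigma\geq\esp\Sigma/2)\to1.
\end{equation}

{\bf Case $\vartheta_0=\infty$.} By \eqref{Many}, with high probability
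$$\|M\|^2\geq v^2\max_z|\langle z^n,g\rangle|^2\geq(1-3\eps)\vartheta.$$
With the upper bound, this also proves the last assertion of the theorem.

In the two remaining cases we put $\vartheta'=(1-3\eps)\vartheta_0$.

{\bf Case $\vartheta_0<\infty$, $N\to\infty$.} Let $\mcal B$ be the event $\|M\|^2<\Lambda_\infty(\lambda_0,\vartheta')-\eps$. Conditioning on $\mcal A_z$ only changes the coordinate of $g$ along $z^n$. By phase invariance, $\|M\|$ is then distributed as $\|M'+\sqrt{\vartheta'}\,[z^n]\|+o_\pr(1)$, where $M'$ is an unconditioned copy of $M$. By Lemma \ref{LemLow}, $\pr(\mcal B\,|\,\mcal A_z)\to0$, and this probability does not depend on $z$. So $\esp[\Sigma\mathbf 1_{\mcal B}]=o(\esp\Sigma)$, and \eqref{Many} gives $\pr(\mcal B)\to0$.

{\bf Case $\vartheta_0<\infty$, $N$ fixed.} The operator $T_{z^a}$ preserves $E_z$. So $\|M\|\geq\max_z\sqrt{Y_z}-o(1)$, where the variables $Y_z=v^2\langle\tilde g_z,T_{z^a}\tilde g_z\rangle$ are independent. Write $Y_z=v^2|\langle z^n,\tilde g_z\rangle|^2+Y'_z$, a sum of two independent terms. Uniformly in $r\leq R'$ we have $\binom br/\binom nr\sim(1-t)^r$. Therefore
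$$v^2\Tr\big(T_{z^a}^l|_{E_z}\big)\to\int_0^\infty\frac{x^{m-1}e^{-lx}}{(m-1)!}\,dx=l^{-m},$$
and these quantities are at most $v^2\Tr T_{z^a}=1$. It follows that $v^2\log\esp\,e^{sY'_z/v^2}\to\Li_N(s)$ for $|s|<1$.

For $0<s<1$, put $x_s=\Li_N'(s)$ and $I_s=sx_s-\Li_N(s)$. Exponential tilting, as in the G\"artner--Ellis lower bound, gives $\pr(Y'_z>x_s-\eps)\geq e^{-(I_s+o(1))/v^2}$. The first term of $Y_z$ is exponential with mean $v^2$. So, whenever $I_s\leq\vartheta'$,
$$\pr\big(Y_z>x_s+\vartheta'-I_s-\eps\big)\geq e^{-(\vartheta'+o(1))/v^2}=e^{-(1-3\eps+o(1))\ell}.$$
By independence, this event occurs for some $z\in\mcal Z'$ with high probability.

The function $I_s$ increases continuously from $0$. If it reaches $\vartheta'$ at some $s<1$, then $x_s=(\Li_N(s)+\vartheta')/s\geq\Lambda_N(\vartheta')$. Otherwise we let $s\to1$, and use $x_s-I_s\geq\Li_N(s)$ and $\Li_N(1)+\vartheta'\geq\Lambda_N(\vartheta')$. In both cases $\|M\|^2\geq\Lambda_N(\vartheta')-2\eps$ with high probability. Letting $\eps\to0$ ends the proof of Theorem \ref{ThEdge}.\qed

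\section{Proof of the optimality of random states}\label{Sec:Opt}

Fix a unit vector $\psi\in V_n$ and write $\mcal P=\mcal P_\psi$. Since the state is pure,
\begin{equation}\label{Sym}
\mcal P(l)=\mcal P(n-l).
\end{equation}
The idea is that, near $l=n/2$, the function $\mcal P$ is almost a positive mixture of geometric sequences. One of them is $1/D_l$, and \eqref{Sym} forces its mirror image $1/D_{n-l}$ to be present too.

This is a linear programming argument. For qudits, its constraints are those of the weight enumerators of Shor and Laflamme \cite{SL}, already used in \cite{Sco}. A Euclidean analogue of the conclusion is the asymptotic optimality of random lattices for Gaussian energies \cite{CdCI}.

\subsection{A positive decomposition of the purity}

Let
$$x_j(l)=N\,\frac{l+1-j}{l+1}\quad\text{for qudits},\qquad x_j(l)=\frac{(l+1-j)\big(N\pm(l+j)\big)}{(l+1)^2}\quad\text{otherwise},$$
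with the upper sign for bosons and the lower sign for fermions. Then $x_0(l)=D_{l+1}/D_l$ is non-increasing in $l$, and $x_j(l)\leq x_0(l)$ for $0\leq j\leq n$.

\begin{lemma}\label{LemDec}
There are numbers $p_j(l)\geq0$, for $0\leq j,l\leq n$, such that
$$\mcal P(l)=\sum_jp_j(l),\qquad p_0(l)=\frac1{D_l},\qquad p_j(l)=x_j(l)\,p_j(l+1).$$
\end{lemma}

\begin{proof}
For qudits, expand $\psi\psi^*$ in tensor products of Weyl--Pauli matrices. Let $\beta_B$ be the sum of $|\langle\psi,E\psi\rangle|^2$ over the products $E$ with support $B$. The purity of a set $A$ is $N^{-|A|}\sum_{B\subset A}\beta_B$. We take $p_j(l)=N^{-l}\binom lj\bar\beta_j$, where $\bar\beta_j$ is the average of $\beta_B$ over $|B|=j$.

For identical particles, let $f_i$ be the annihilation operators. The maps $\mcal D(Y)=\sum_if_iYf_i^*$ and $\mcal U(Y)=\sum_if_i^*Yf_i$ are adjoint to each other. The commutation relations give
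$$\mcal D\mcal U-\mcal U\mcal D=N\pm2l\qquad\text{on }\mrm{End}(V_l).$$
Let $\mcal H_j$ be the kernel of $\mcal D$ in $\mrm{End}(V_j)$. By induction on $l$, the space $\mrm{End}(V_l)$ is the orthogonal sum of the spaces $\mcal U^{l-j}\mcal H_j$ for $j\leq l$, and $\mcal D\mcal U$ acts on the $j$-th one as
$$\sum_{i=j}^l(N\pm2i)=(l+1)^2x_j(l).$$
So $\mcal D$ maps the $j$-th summand of $\mrm{End}(V_{l+1})$ into that of $\mrm{End}(V_l)$, and multiplies squared norms by $(l+1)^2x_j(l)$. The marginals of $\psi$ satisfy $\rho_l=\mcal D(\rho_{l+1})/(l+1)$. We take for $p_j(l)$ the squared Hilbert--Schmidt norm of the $j$-th component of $\rho_l$, and $0$ if $j>l$. The component $j=0$ is $I/D_l$.
\end{proof}

\subsection{End of the proof}

Constants now depend only on $K$, and we may assume that $n$ is large. If $D_b\geq nD_a$, the trivial bound $\mcal P(a)\geq1/D_a$ is enough. In all three cases $D_b/D_a\geq(1+1/K)^{b-a}$, so we may assume $b-a=O(\log n)$.

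The number $\chi=x_0(a)$ lies between $1+1/C$ and $C$. Define the Laurent polynomial
$$f(x)=1+\tfrac32s-\tfrac12s^3=\tfrac12(1+s)^2(2-s),\qquad s=\frac{x-x^{-1}}{\chi-\chi^{-1}}.$$
It is nonnegative on $(0,\chi]$, with $f(\chi)=2$ and $f'(\chi)=0$. Write $f(x)=\sum_{y=-3}^3c_yx^y$. The coefficients are bounded, $c_0=1$, and $c_{-y}=-c_y$ for $y\neq0$. By \eqref{Sym} we have $\mcal P(b-y)=\mcal P(a+y)$, and so
\begin{equation}\label{Certificate}
2\mcal P(a)=\sum_yc_y\mcal P(a-y)+\sum_yc_y\mcal P(b-y).
\end{equation}

Let $l\in\{a,b\}$. If $p_j(l+3)=0$, then $p_j(l-y)=0$ for all $|y|\leq3$. Otherwise $x=x_j(l+2)$ lies in $[0,\chi]$ by Lemma \ref{LemDec}. We have $x_j(i)=x+O(1/n)$ for $l-3\leq i\leq l+2$, uniformly in $j$. Therefore
$$\sum_yc_y\,p_j(l-y)=\big(x^3f(x)+O(1/n)\big)\,p_j(l+3).$$
The polynomial $x^3f(x)$ is nonnegative on $[0,\chi]$, so we may drop the main terms with $j\geq1$. For $j=0$ we have $x=\chi+O(\log n/n)$, hence $f(x)=2+O(1/n)$. Also $x^3p_0(l+3)=(1+O(1/n))/D_l$. Summing over $j$ gives
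$$\sum_yc_y\mcal P(l-y)\geq\Big(2-\frac Cn\Big)\frac1{D_l}-\frac Cn\,\mcal P(l+3).$$
Finally, by \eqref{Sym} and Lemma \ref{LemDec},
$$\mcal P(l+3)=\mcal P(n-l-3)\leq C\,\mcal P(n-l)=C\,\mcal P(a).$$
Inserting these bounds in \eqref{Certificate} yields
$$\Big(2+\frac Cn\Big)\mcal P(a)\geq\Big(2-\frac Cn\Big)\Big(\frac1{D_a}+\frac1{D_b}\Big),$$
which proves Theorem \ref{ThOpt}.\qed

\end{document}
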